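\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}
\newcommand{\ov}{\overline}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\title[HOMFLYPT and the vanishing of Milnor invariants]{The HOMFLYPT polynomials of cables detect the vanishing of Milnor invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all Milnor invariants of a link in the $3$-sphere vanish if and only if the HOMFLYPT polynomials of its cables satisfy an explicit vanishing condition. When the condition fails, the same polynomials give the length of the first non-vanishing Milnor invariants, and determine their values up to finitely many possibilities. No band sum, string link or other auxiliary choice enters the statements. For a Brunnian link no cabling is needed either: a single coefficient of the HOMFLYPT polynomial gives the sum of the squares of the Milnor link-homotopy invariants, and so decides whether the link is link-homotopically trivial.
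\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Milnor's $\ov{\mu}$-invariants \cite{Milnor,Milnor2} measure how deep the longitudes of a link lie in the lower central series of its group. All links in this paper are oriented and ordered, and lie in $S^3$. An $n$-component link $L$ has one invariant $\ov{\mu}_L(I)$ for each sequence $I$ of at least two elements of $\{1,\dots,n\}$. It is an integer if the invariants of the shorter sequences extracted from $I$ vanish, and in general it is a residue class. The definitions are recalled in Section \ref{sec:milnor}.

Meilhan and Yasuhara \cite{MY} expressed the first non-vanishing Milnor invariants, and a range of further ones, through HOMFLYPT polynomials of knots obtained from $L$ by band sums; see also \cite{KY,K}. These knots depend on the choice of a fusion disk, and their polynomials are not invariants of $L$. This leaves open what the quantum invariants \emph{of the link itself} know about its Milnor invariants. We show that they know exactly whether these invariants vanish, and at which length they first fail to do so.

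Let $P(K;t,z)$ be the HOMFLYPT polynomial, normalized so that the $m$-component unlink has value $\delta^{m-1}$, where $\delta=(t^{-1}-t)/z$. For a link $K$ with $|K|$ components, put
\[
X(K)=\frac{P(K)}{\delta^{|K|-1}},\qquad X(\emptyset)=1,\qquad
\Phi(K)=\sum_{K'\subset K}(-1)^{|K|-|K'|}X(K'),
\]
where $K'$ runs over all sublinks. The substitution
\begin{equation}\label{eq:subst}
t=e^{-Nh/2},\qquad z=e^{h/2}-e^{-h/2}
\end{equation}
turns $\Phi(K)$ into a series $\sum_{d\ge0}\varphi_d(K)h^d$ with $\varphi_d(K)\in\mathbb{Q}[N^{\pm1}]$. Let $\ord(K)$ be the least $d$ with $\varphi_d(K)\ne0$, or $\infty$ if there is none. For $r=(r_1,\dots,r_n)\in\mathbb{N}^n$, the \emph{cable} $L^r$ is obtained by replacing the $i$th component of $L$ with $r_i$ zero-framed parallel copies. It has $|r|=\sum r_i$ components.

\begin{theorem}\label{thm:main}
For any link $L$, the following are equivalent.
\begin{enumerate}
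\item[(i)] All Milnor invariants of $L$ vanish.
\item[(ii)] Every cable of $L$ satisfies $\ord(L^r)\ge 2|r|$.
\end{enumerate}
\end{theorem}

A recent preprint of Ionin, Ivanov, Kuzminskiy and Mikhailov \cite[Thm.~F(i)]{IIKM} shows that (i) holds if and only if $L$ is concordant to a sublink of a homology boundary link. Combined with their result, Theorem \ref{thm:main} characterizes this $4$-dimensional property by HOMFLYPT polynomials. The polynomial $P(L)$ alone could not do so. Indeed it is invariant under mutation, whereas condition (i) is not, by work of Cha \cite{Cha}.

Theorem \ref{thm:main} comes from a formula for the first coefficients that violate (ii). Given $N\times N$ matrices $x_1,\dots,x_n$ and a sequence $I=i_1\dots i_\ell$, write $x_I=x_{i_1}\cdots x_{i_\ell}$. Let $\E$ denote expectation when the $x_i$ are independent Hermitian matrices, each with density proportional to $\exp(-\frac N2\tr x^2)$.

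\begin{theorem}\label{thm:formula}
Let $L$ be a link whose Milnor invariants of length at most $k$ vanish, where $k\ge2$, and set
\[
H=\frac1{k+1}\sum_{|I|=k+1}\ov{\mu}_L(I)\tr(x_I),\qquad
Q_k(L)=2(-1)^{k+1}\sum_{|r|=k+1}\frac{\varphi_{2k}(L^r)}{r_1!\cdots r_n!}.
\]
Then $\ord(L^r)\ge\frac{2k}{k+1}|r|$ for all $r$, and for every integer $N\ge k+1$ we have
\[
Q_k(L)=\E\,|H|^2\ \ge\ \frac{N(N-1)\cdots(N-k)}{(k+1)N^{k+1}}\sum_{|I|=k+1}\ov{\mu}_L(I)^2 .
\]
\end{theorem}

Thus $Q_k(L)$ is a positive definite quadratic form in the Milnor invariants of length $k+1$. It is zero exactly when they all vanish, and its value leaves only finitely many possibilities for them. In particular, if the shortest non-vanishing Milnor invariant of $L$ has length $\ell\ge3$, then
\begin{equation}\label{eq:slope}
\min_{r\ne0}\frac{\ord(L^r)}{|r|}=2-\frac2\ell .
\end{equation}

For \emph{Brunnian} links, whose proper sublinks are all trivial, there is an exact formula that involves no cables. Write $P(L;t,z)=\sum_jP_j(L;t)z^j$, and let $P_j^{(l)}(L)$ be the $l$th derivative of $P_j(L;t)$ at $t=1$.

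\begin{theorem}\label{thm:brunnian}
Let $L$ be an $n$-component Brunnian link, $n\ge3$. Then
\[
\sum_{I}\ov{\mu}_L(I)^2=\frac{-1}{(n-1)!\,2^{n-2}}\,P^{(n-1)}_{n-1}(L),
\]
where $I$ runs over the orderings of $1,\dots,n$ that end with $n$. Hence $L$ is link-homotopically trivial if and only if $P^{(n-1)}_{n-1}(L)=0$. Moreover, the Brunnian links with a given HOMFLYPT polynomial fall into finitely many link-homotopy classes.
\end{theorem}

Finally, the cables also see how the indices are distributed among the components. Given weights $w=(w_1,\dots,w_n)$, put $w(i_1\dots i_\ell)=w_{i_1}+\dots+w_{i_\ell}$.

\begin{theorem}\label{thm:general}
Let $L$ be an $n$-component link with vanishing linking numbers, and let $w\in(0,1)^n$. Then $\ov{\mu}_L(I)=0$ for all $I$ with $w(I)\le1$ if and only if
\[
\ord(L^r)>2\sum_ir_i(1-w_i)\quad\text{for all } r\ne0 .
\]
\end{theorem}

Several ingredients come from earlier work. For the Jones polynomial, the sum $\Phi$ and its order on cables were studied by Ohtsuki \cite{O1}. The idea of writing a colored invariant as a finite-dimensional integral whose phase carries the Milnor invariants is due to Reshetikhin and Rozansky \cite{R1,R2}. Our main input is the theorem of Habegger and Masbaum \cite{HM} on the tree part of the Kontsevich integral of a string link. The lower bounds on $\ord$ come from a count of legs of the kind used in \cite{R2,HO}, and we claim no originality for that method.

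The contribution here is the converse direction. It does not follow formally from \cite{HM}, because a tree may vanish when the string link is closed: an $n$-component Brunnian link with $n\ge 3$ has the same finite type invariants as the unlink in degrees below $2n-2$ (see \cite[Thm.~1.1]{HaM}). Habiro and Meilhan \cite{HaM} showed that every invariant of degree $2n-2$ restricts to Brunnian links as a constant plus some quadratic form in the Milnor invariants. Theorem \ref{thm:brunnian} shows that the HOMFLYPT polynomial supplies a definite one. For $n=3$ it is a counterpart of Cochran's formula for $\ov{\mu}(123)^2$ in terms of the Conway polynomial \cite{C}. Further results on the Conway polynomial are in \cite{Le,MV}.

Our results have two limitations. First, we do not recover the individual invariants. For odd length the overall sign cannot be recovered at all, since reversing every component changes that sign and preserves each $P(L^r)$. Second, we only reach invariants that are the first non-vanishing ones for some choice of weights. In particular, we do not obtain a test for link-homotopy triviality of arbitrary links.

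Section \ref{sec:kontsevich} collects the facts we use about the Kontsevich integral. Section \ref{sec:homfly} puts $\Phi(L^r)$ in closed form. Section \ref{sec:milnor} attaches matrix functions to the Milnor invariants and proves their positivity. Theorems \ref{thm:main}, \ref{thm:formula} and \ref{thm:general} are proved in Section \ref{sec:proof}. Section \ref{sec:brunnian} contains the proof of Theorem \ref{thm:brunnian} and an application to string links. The last section gives examples, one of which shows why the sum over cables in Theorem \ref{thm:formula} is needed.

\begin{convention}
We take $0\in\mathbb{N}$. The \emph{multidegree} of a sequence $I$ is the vector $a\in\mathbb{N}^n$ that counts the occurrences of each index, and $|I|$ is the length of $I$. We write $a!=\prod a_i!$ and $w(a)=\sum w_ia_i$. The relation $b<a$ means that $b\ne a$ and $b_i\le a_i$ for all $i$. All components of links and string links carry the zero framing.
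\end{convention}

\section{Some elements of the Kontsevich integral}\label{sec:kontsevich}

General references for this section are \cite{BN,O2}.

\subsection{Jacobi diagrams}
Let $\A(n)$ be the completed rational algebra of Jacobi diagrams on $n$ oriented strings. Let $\B(n)$ be the completed algebra, under disjoint union, of Jacobi diagrams whose legs are colored by $1,\dots,n$. Every component of a diagram is required to have a leg. Averaging over all ways of attaching the legs to the strings gives an isomorphism of coalgebras $\chi\colon\B(n)\to\A(n)$.

The multidegree of a diagram in $\B(n)$ counts its legs of each color. Its degree is half its number of vertices. A connected diagram of multidegree $a$ and first Betti number $b$ therefore has degree
\begin{equation}\label{eq:degree}
|a|+b-1 .
\end{equation}
The diagrams whose graph contains a cycle span a two-sided ideal in each algebra, and $\chi$ identifies these two ideals \cite{HM}.

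Let $T\in\B(n)$ be a tree and $v$ one of its legs, of color $c(v)$. Rooting $T$ at $v$ gives an iterated commutator $T_v$ in variables indexed by the colors. For square matrices $x=(x_1,\dots,x_n)$ we put
\begin{equation}\label{eq:tree}
T(x)=\tr\big(T_v(x)\,x_{c(v)}\big).
\end{equation}
This is independent of $v$, because $\tr([p,q]s)=\tr(p[q,s])$. We extend the notation linearly.

\subsection{The Kontsevich integral}
Let $Z$ be the Kontsevich integral of framed links and tangles \cite{LM1}. The endpoints of a string link are given the same bracketing at both ends, and cables are given the induced bracketing. Let $\sigma$ be an $n$-string link with closure $L$. We use four standard facts.

\begin{enumerate}
\item[(Z1)] The element $Z(\sigma)$ is group-like \cite{LM3}. So $\chi^{-1}Z(\sigma)$ is the exponential of a series of connected diagrams. We denote by $T_a(\sigma)$ the part of this series made of trees of multidegree $a$.
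\item[(Z2)] We have $Z(\sigma^r)=\Delta^rZ(\sigma)$ and $Z(L^r)=\Delta^rZ(L)$, where $\Delta^r$ sums over all lifts of the legs to the parallel copies \cite{LM3}. On $\B(n)$, the map $\Delta^r$ replaces the color $i$ by the sum of the colors of its copies.
\item[(Z3)] The element $Z(L)$ is obtained by closing the strings of $Z(\sigma)\nu_n$, where $\nu_n\in\A(n)$ is the $n$-fold parallel of the integral $\nu$ of the unknot \cite{HM}.
\item[(Z4)] The multilinear part $T_{(1,\dots,1)}(\sigma)$ is a link-homotopy invariant of $\sigma$ \cite{BN2,HM}.
\end{enumerate}

\begin{lemma}\label{lem:closure}
The element $Z(L)$ is the closure of $\chi\big(\exp(\sum_aT_a(\sigma)+C)\big)$, where $C$ is a series of connected diagrams that each contain a cycle.
\end{lemma}

\begin{proof}
A tree with at least three legs, all of one color, vanishes by antisymmetry. The term of degree one in $\nu$ is zero because the framing is zero. So $\nu_n$ is group-like and is congruent to $1$ modulo diagrams with a cycle. Hence $Z(\sigma)\nu_n$ is group-like and has the same tree part as $Z(\sigma)$. Now apply (Z3).
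\end{proof}

\section{The HOMFLYPT polynomial}\label{sec:homfly}

The polynomial $P$ takes the value $1$ on the unknot and satisfies
\[
t^{-1}P(K_+)-tP(K_-)=zP(K_0)
\]
for every skein triple. Consequently $t^{-1}X(K_+)-tX(K_-)$ equals $z\delta X(K_0)$ at a self-crossing, and $z\delta^{-1}X(K_0)$ at a crossing between two components. Under \eqref{eq:subst} we have $\delta=N(1+O(h^2))$. The usual skein induction then shows that $X(K)\in\mathbb{Q}[N^{\pm1}][[h]]$, and that
\begin{equation}\label{eq:lk}
X(K)=1-(N-N^{-1})\sum_{i<j}\lk(K_i,K_j)\,h+O(h^2).
\end{equation}

From now on $N\ge2$ is an integer. Nothing is lost by this, since a Laurent polynomial that vanishes at all such integers is zero. Let $\g=\mathfrak{sl}_N(\mathbb{C})$, with the form $\tr(xy)$, and let $V=\mathbb{C}^N$. We identify $S(\g)$ with the polynomial functions on $\g$ by means of this form. The associated weight systems \cite{BN} are algebra maps
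\[
W\colon\A(n)\to U(\g)^{\otimes n}[[h]],\qquad W\colon\B(n)\to S(\g)^{\otimes n}[[h]],
\]
in which a diagram of degree $d$ receives a factor $h^d$. They carry $\chi$ to the symmetrization map $\beta$. A diagram of multidegree $a$ gives a polynomial of multidegree $a$, and a tree $T$ with $\ell$ legs gives $h^{\ell-1}T(x)$. A diagram on circles is evaluated by taking, on each circle, the trace in a chosen representation.

Suppose that all linking numbers of a link $K$ vanish. Then evaluating $Z(K)$ with $V$ on every circle gives $\delta P(K)$, under the substitution \eqref{eq:subst} \cite{LM2,O2}.

For a polynomial $f(x)$ and a power series $G(y)$ on $\g^n$, put $\langle f,G\rangle=f(\partial)G\,|_{y=0}$. Here the linear function $\tr(px_i)$ acts as differentiation of $y_i$ in the direction $p$. Terms of different multidegrees pair to zero.

\begin{lemma}\label{lem:cable}
Let $L$ be the closure of $\sigma$, with vanishing linking numbers. In the notation of Lemma \ref{lem:closure}, set $F=\exp W\big(\sum_aT_a(\sigma)+C\big)$. Then
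\[
\Phi(L^r)=\Big\langle F,\ \prod_{i=1}^n\psi(y_i)^{r_i}\Big\rangle,
\qquad\text{where }\ \psi(y)=\frac{\tr e^y}{\delta}-1 .
\]
\end{lemma}

\begin{proof}
Let $M$ be a finite-dimensional $\g$-module. For $f\in S(\g)$ we have $\tr_M\beta(f)=\langle f,\tr_Me^y\rangle$. Indeed this is clear for the powers $f=p^d$ with $p\in\g$, and these span $S(\g)$.

By (Z2), evaluating $Z(L^s)$ in $V$ amounts to evaluating $Z(L)$ with $V^{\otimes s_i}$ on the $i$th circle. The linking numbers of $L^s$ vanish, so Lemma \ref{lem:closure} gives
\[
X(L^s)=\delta^{-|s|}\Big\langle F,\prod_i(\tr e^{y_i})^{s_i}\Big\rangle .
\]
This also holds for $s=0$, since $F(0)=1$. There are $\prod_i\binom{r_i}{s_i}$ ways to keep $s_i$ copies of the $i$th component of $L$ for each $i$, and each gives a sublink of $L^r$ isotopic to $L^s$. The binomial theorem concludes the proof.
\end{proof}

\begin{lemma}\label{lem:gauss}
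Let $f$ be a polynomial on $\g^n$, and let $f_{2r}$ be its part of multidegree $2r$. Extend $f$ to all matrices by evaluating it on their traceless parts. Then
\[
\Big\langle f,\ \prod_i\Big(\frac{\tr y_i^2}{2N}\Big)^{r_i}\Big\rangle=r!\;\E f_{2r}.
\]
\end{lemma}

\begin{proof}
For $y\in\g^n$ we have $\E\exp\big(\sum_i\tr(x_iy_i)\big)=\exp\big(\sum_i\tr y_i^2/2N\big)$. Pair both sides with $f_{2r}$, and use $\langle f_{2r},\exp\sum_i\tr(x_iy_i)\rangle=f_{2r}(x)$.
\end{proof}

\section{Milnor invariants}\label{sec:milnor}

\subsection{Definition}
Each nilpotent quotient of the group of $L$ is generated by meridians $m_1,\dots,m_n$. In a sufficiently deep quotient, write the $j$th longitude as a word in these meridians, and expand it by $m_i\mapsto1+X_i$ in non-commuting variables. The coefficient of $X_{i_1}\cdots X_{i_{\ell-1}}$ is denoted by $\mu(i_1\dots i_{\ell-1}j)$. The invariant $\ov{\mu}_L(I)$ is the class of $\mu(I)$ modulo all $\mu(J)$, where $J$ is a cyclic permutation of a proper subsequence of $I$.

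Milnor proved that $\ov{\mu}_L(I)$ is invariant under cyclic permutations of $I$ \cite[Thm.~6]{Milnor2}. He also proved \cite[Thm.~7]{Milnor2} that
\begin{equation}\label{eq:milnorcable}
\ov{\mu}_{L^r}(J)=\ov{\mu}_L(p(J)),
\end{equation}
where $p$ sends each component of $L^r$ to the component of $L$ that it copies.

A string link $\sigma$ has preferred meridians. The integers $\mu_\sigma(I)$ are then invariants of $\sigma$, and they reduce to the $\ov{\mu}$-invariants of its closure \cite{HL}. We use the following form of the theorem of Habegger and Masbaum.

\begin{theorem}[{\cite[Thm.~6.1]{HM}}]\label{thm:HM}
Suppose that the Milnor invariants of a string link $\sigma$ of length less than $\ell$ vanish. Then $T_a(\sigma)=0$ for $|a|<\ell$. Moreover the linear map $T\mapsto\sum_vT_v\otimes X_{c(v)}$, where $v$ runs over the legs of the tree $T$, sends $\sum_{|a|=\ell}T_a(\sigma)$ to
\[
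\varepsilon_\ell\sum\mu_\sigma(i_1\dots i_{\ell-1}j)\,X_{i_1}\cdots X_{i_{\ell-1}}\otimes X_j .
\]
\end{theorem}

The sign $\varepsilon_\ell=\pm1$ depends only on $\ell$ and on orientation conventions. It plays no role in our results.

\subsection{Matrix functions}
Call a multidegree $a$, with $|a|\ge2$, \emph{admissible} for $L$ if $\ov{\mu}_L(J)=0$ for every $J$ of multidegree $b<a$. In that case the invariants of multidegree $a$ are integers, and we set
\[
H_a(x)=\frac1{|a|}\sum_{I\text{ of multidegree }a}\ov{\mu}_L(I)\tr(x_I).
\]
The next lemma refines Theorem \ref{thm:HM}, since it allows non-zero invariants of smaller length.

\begin{lemma}\label{lem:tree}
Let $L$ be the closure of $\sigma$, and let $a$ be admissible for $L$. Then $T_a(\sigma)(x)=\varepsilon_{|a|}H_a(x)$ for all matrices $x_1,\dots,x_n$.
\end{lemma}

\begin{proof}
Put $\ell=|a|$ and $\tau=\sigma^a$. Label the $\ell$ strings of $\tau$ by pairs $(i,j)$ with $1\le j\le a_i$, and take a matrix variable $x_{ij}$ for each string. By \eqref{eq:milnorcable} and admissibility, the invariants $\mu_\tau(J)$ without repeated index vanish for $|J|<\ell$. For $|J|=\ell$ they equal $\ov{\mu}_L(p(J))$.

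It follows that $\tau$ is link-homotopic to a Brunnian string link $\tau'$ \cite{HL}. Explicitly, in Yasuhara's normal form \cite[Thm.~4.3]{Y}, also recalled in \cite[\S4]{MY}, only the factors involving all $\ell$ strings are present, and these factors are Brunnian. The string links $\tau$ and $\tau'$ have the same invariants without repeated index. Every invariant of $\tau'$ whose sequence omits a string is zero.

So Theorem \ref{thm:HM} applies to $\tau'$. By \eqref{eq:tree}, each of the $\ell$ legs of a tree contributes the same trace. Together with (Z4), this gives
\begin{equation}\label{eq:polar}
T_{(1,\dots,1)}(\tau)\big((x_{ij})\big)=\frac{\varepsilon_\ell}{\ell}\sum_J\ov{\mu}_L(p(J))\tr(x_J),
\end{equation}
where $J$ runs over the orderings of the $\ell$ strings.

By (Z2), the left-hand side is the multilinear part of $T_a(\sigma)\big(\sum_jx_{1j},\dots,\sum_jx_{nj}\big)$. Now set $x_{ij}=x_i$ for all $i$ and $j$. The left-hand side of \eqref{eq:polar} becomes $a!\,T_a(\sigma)(x)$. The right-hand side becomes $a!\,\varepsilon_\ell H_a(x)$, because a sequence of multidegree $a$ has exactly $a!$ lifts $J$.
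\end{proof}

\begin{lemma}\label{lem:positive}
Let $S$ be a set of admissible multidegrees, all with $|a|=\ell\ge3$, and let $H=\sum_{a\in S}H_a$.
\begin{enumerate}
\item The function $H$ depends only on the traceless parts of the $x_i$.
\item On Hermitian matrices, $H^2=(-1)^\ell|H|^2$.
\item If $N\ge\ell$, then
\[
\E|H|^2\ \ge\ \frac{N(N-1)\cdots(N-\ell+1)}{\ell\,N^\ell}\sum_I\ov{\mu}_L(I)^2,
\]
where $I$ runs over the sequences with multidegree in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tree}, $H$ is a rational combination of functions $\tr(T_v(x)x_{c(v)})$, where $T_v$ has $\ell-2\ge1$ brackets. Such a commutator is traceless, and is unchanged when scalars are added to the $x_i$. This proves (1). For Hermitian $x_i$ we have $T_v(x)^*=(-1)^{\ell-2}T_v(x)$. Hence $\ov{H}=(-1)^\ell H$, which proves (2).

For (3), choose real coordinates $\xi$ on the space of $n$-tuples of Hermitian matrices as follows. Each diagonal entry is a coordinate, and each pair of opposite off-diagonal entries is written as $(\xi\pm\sqrt{-1}\,\xi')/\sqrt2$. These coordinates are independent centered Gaussian variables of variance $1/N$.

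Write $H=\sum_{|\alpha|=\ell}c_\alpha\xi^\alpha$. The monic Hermite polynomials $\mathrm{He}_\alpha=\xi^\alpha+(\text{terms of lower degree})$ form an orthogonal basis, and $\E\,\mathrm{He}_\alpha^2=\alpha!\,N^{-|\alpha|}$. For $|\alpha|=\ell$, the coefficient of $\mathrm{He}_\alpha$ in $H$ is $c_\alpha$. Therefore
\[
\E|H|^2\ge N^{-\ell}\|H\|^2,\qquad\text{where }\ \|H\|^2=\sum_\alpha\alpha!\,|c_\alpha|^2 .
\]

The quantity $\|H\|^2$ is $\ell!$ times the squared norm of the symmetric tensor associated with $H$. It is thus invariant under complex unitary changes of variables. The passage from the $\xi$ to the matrix entries $(x_i)_{pq}$ is such a change, so we may compute $\|H\|^2$ in the entries.

Consider the monomials
\[
(x_{i_1})_{p_1p_2}(x_{i_2})_{p_2p_3}\cdots(x_{i_\ell})_{p_\ell p_1},
\qquad p_1,\dots,p_\ell\ \text{distinct},
\]
where $I=i_1\dots i_\ell$ has multidegree in $S$. Each of them is square-free. It arises from exactly $\ell$ pairs $(I,p)$, which differ by simultaneous cyclic permutation. By cyclic symmetry, its coefficient in $H$ is $\ov{\mu}_L(I)$. These monomials alone therefore contribute $\frac1\ell N(N-1)\cdots(N-\ell+1)\sum_I\ov{\mu}_L(I)^2$ to $\|H\|^2$.
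\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:formula} and \ref{thm:general}}\label{sec:proof}

\subsection{The leading term of a cable}
All three theorems rest on the following computation.

\begin{proposition}\label{prop:leading}
Let $L$ have vanishing linking numbers, and let $w\in(0,1)^n$. Suppose that $\ov{\mu}_L(I)=0$ whenever $w(I)<1$. Put
\[
G=\sum_{w(a)=1}\varepsilon_{|a|}H_a,\qquad d(r)=2\sum_ir_i(1-w_i).
\]
Then $\ord(L^r)\ge d(r)$ for all $r$. If $d(r)$ is an integer, then so is $j=2w(r)$, and for every integer $N\ge2$,
\[
\varphi_{d(r)}(L^r)=\frac{r!}{j!}\;\E\,(G^j)_{2r}.
\]
\end{proposition}

\begin{proof}
The weights are positive, so every $a$ with $|a|\ge2$ and $w(a)\le1$ is admissible. In particular $G$ is well defined. It contains no term with $|a|=2$, since the linking numbers vanish. By Lemma \ref{lem:positive}(1), it depends only on traceless parts.

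We use Lemma \ref{lem:cable}. To a term of degree $d$ in $h$ and multidegree $a$ in $x$, assign the \emph{value} $d-\sum_ia_i(1-w_i)$. To a term of degree $d$ in $h$ and multidegree $a$ in $y$, assign the value $d+\sum_ia_i(1-w_i)$. Values add under multiplication. Two terms that pair non-trivially have the same multidegree, so the exponent of $h$ in their pairing is the sum of their values.

We first examine $F$. By \eqref{eq:degree}, a connected diagram of multidegree $a$ and first Betti number $b$ gives a term of value
\[
w(a)+b-1 .
\]
This is positive if $b\ge1$, because $a\ne0$. For trees, it is positive if $w(a)>1$. By Lemma \ref{lem:tree}, the trees with $w(a)<1$ contribute nothing, and those of a multidegree $a$ with $w(a)=1$ contribute $\varepsilon_{|a|}h^{|a|-1}H_a$. Hence
\[
F=\exp\Big(\sum_{w(a)=1}\varepsilon_{|a|}h^{|a|-1}H_a\Big)+(\text{terms of positive value}),
\]
and every term of the exponential has value zero.

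We next examine $\psi$. Since $\tr y=0$, we have
\[
\psi(y)=\Big(\frac N\delta-1\Big)+\frac N\delta\Big(\frac{\tr y^2}{2N}+\frac{\tr y^3}{6N}+\cdots\Big),
\qquad\frac N\delta=1+O(h^2).
\]
In $\psi(y_i)$, the term $\tr y_i^2/2N$ has value $2(1-w_i)$. Every other term is divisible by $h^2$ or has degree at least three in $y_i$. Its value is strictly larger, because $0<w_i<1$. Therefore
\[
\prod_i\psi(y_i)^{r_i}=\prod_i\Big(\frac{\tr y_i^2}{2N}\Big)^{r_i}+(\text{terms of value}>d(r)),
\]
and the first term on the right has value $d(r)$.

It follows that $\Phi(L^r)$ contains no power of $h$ below $d(r)$. This holds for every $N\ge2$, so $\ord(L^r)\ge d(r)$. By Lemma \ref{lem:gauss}, the coefficient of $h^{d(r)}$ is $r!\,\E\,(e^G)_{2r}$. Every monomial of $G^m$ has a multidegree of weight $m$. So only $m=2w(r)=2|r|-d(r)$ contributes in multidegree $2r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}}
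Apply Proposition \ref{prop:leading} with $w_i=1/(k+1)$ for all $i$. Then $d(r)=\frac{2k}{k+1}|r|$, which is the asserted bound on the order. Moreover $G=\pm H$. For $|r|=k+1$ we have $d(r)=2k$ and $j=2$, so that
\begin{equation}\label{eq:quadratic}
\varphi_{2k}(L^r)=\frac{r!}2\;\E\,(H^2)_{2r}.
\end{equation}
A polynomial that is odd in some $x_i$ has zero expectation. Dividing \eqref{eq:quadratic} by $r!$ and summing over $r$ thus gives $Q_k(L)=(-1)^{k+1}\E H^2$. The theorem now follows from parts (2) and (3) of Lemma \ref{lem:positive}. \qed

\medskip
If some invariant of length $k+1$ is non-zero, then $Q_k(L)\ne0$. So there is an $r$ with
\begin{equation}\label{eq:witness}
|r|=k+1\qquad\text{and}\qquad\ord(L^r)=2k .
\end{equation}
This proves \eqref{eq:slope}.

\subsection{Proof of Theorem \ref{thm:main}}
Assume (i), and fix $r$. Theorem \ref{thm:formula} applies for every $k\ge2$, and letting $k$ tend to infinity gives $\ord(L^r)\ge2|r|$.

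Assume that (i) fails. If two components have non-zero linking number, then the sublink that they form is a cable of $L$. By \eqref{eq:lk} its order is $1$, which is less than $4$. Otherwise, the shortest non-vanishing invariant has length $k+1$ for some $k\ge2$. The cable in \eqref{eq:witness} then has order $2|r|-2$. In both cases (ii) fails. \qed

\subsection{Proof of Theorem \ref{thm:general}}
Suppose that $\ov{\mu}_L(I)=0$ whenever $w(I)\le1$. Then Proposition \ref{prop:leading} applies with $G=0$, and gives $\ord(L^r)>d(r)$ for $r\ne0$.

Conversely, suppose that $\ov{\mu}_L(I)\ne0$ for some $I$ with $w(I)\le1$, and let $m\le1$ be the least weight of such a sequence. Every index $i$ in a sequence of weight $m$ satisfies $w_i<m$, since the sequence has length at least two. Delete from $L$ the components with $w_i\ge m$. The cables of the remaining link are cables of $L$, and this link satisfies the hypotheses of Proposition \ref{prop:leading} for the weights $w'=w/m$.

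Among the multidegrees of $w'$-weight $1$ that carry a non-zero invariant, let $a$ be the largest in the lexicographic order. If $b$ and $b'$ are two such multidegrees with $b+b'=2a$, then $b=b'=a$. Hence $(G^2)_{2a}=H_a^2$. We have $|a|\ge3$, since the linking numbers vanish. Proposition \ref{prop:leading} with $r=a$, together with Lemma \ref{lem:positive}, now gives
\[
\varphi_{2|a|-2}(L^a)=(-1)^{|a|}\,\frac{a!}2\,\E|H_a|^2\ne0\qquad\text{for }N\ge|a| .
\]
Therefore $\ord(L^a)\le2|a|-2\le2|a|-2m=2\sum_ia_i(1-w_i)$. \qed

\begin{remark}
Milnor invariants are concordance invariants \cite{Cas}. Hence the coefficients computed in Proposition \ref{prop:leading}, and in particular $Q_k(L)$, are concordance invariants of the links that satisfy its hypotheses.
\end{remark}

\section{Brunnian links and string links}\label{sec:brunnian}

\subsection{Proof of Theorem \ref{thm:brunnian}}
Since $L$ is Brunnian, $\ov{\mu}_L(I)=0$ unless $I$ contains every index. So Theorem \ref{thm:formula} applies with $k=n-1$. By cyclic symmetry,
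\[
H=\sum_I\ov{\mu}_L(I)\tr(x_I).
\]
Here and below, $I$ and $J$ run over the orderings of $1,\dots,n$ that end with $n$. Every proper sublink $L'$ has $X(L')=1$, so $\Phi(L)=X(L)-1$. By \eqref{eq:quadratic} for $r=(1,\dots,1)$ and Lemma \ref{lem:positive}(2),
\[
X(L)=1+\frac{(-1)^n}2\,\E|H|^2\,h^{2n-2}+O(h^{2n-1}).
\]

Let $\gamma_I$ be the $n$-cycle defined by $I$, and let $\kappa(\gamma)$ denote the number of cycles of a permutation $\gamma$. We have
\[
\tr(x_I)=\sum_{q}\prod_{i=1}^n(x_i)_{q(i),\,q(\gamma_I(i))},
\]
where $q$ runs over the maps $\{1,\dots,n\}\to\{1,\dots,N\}$. The matrices are independent, and the entries of each are orthogonal in $L^2$, with squared norm $1/N$. Hence
\[
\E\big[\tr(x_I)\,\ov{\tr(x_J)}\big]=N^{-n}\,\#\{q:\ q\circ\gamma_I=q\circ\gamma_J\}=N^{\kappa(\gamma_I\gamma_J^{-1})-n}.
\]
Multiplying $X(L)-1$ by $\delta^{n-1}=N^{n-1}+O(h^2)$, we obtain
\begin{equation}\label{eq:brunnian}
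P(L)-\delta^{n-1}=\frac{(-1)^n}2\sum_{I,J}\ov{\mu}_L(I)\,\ov{\mu}_L(J)\,N^{\kappa(\gamma_I\gamma_J^{-1})-1}\,h^{2n-2}+O(h^{2n-1}).
\end{equation}
This holds for all integers $N\ge2$, and hence identically in $N$.

Expand the left-hand side as $\sum_{l,j}c_{lj}(t-1)^lz^j$, where $l\ge0$ and $j$ ranges over a finite set. Under \eqref{eq:subst},
\[
(t-1)^lz^j=(-N/2)^l\,h^{l+j}\,(1+O(h)).
\]
The non-zero terms with $l+j$ minimal carry distinct powers of $N$, so they cannot cancel. It follows that $c_{lj}=0$ for $l+j<2n-2$. It also follows that the coefficient of $N^{n-1}h^{2n-2}$ on the left of \eqref{eq:brunnian} is
\[
\Big(-\frac12\Big)^{n-1}c_{n-1,n-1}=\Big(-\frac12\Big)^{n-1}\frac{P^{(n-1)}_{n-1}(L)}{(n-1)!}.
\]
For the last equality, note that $\delta^{n-1}$ involves only the power $z^{1-n}$.

On the right of \eqref{eq:brunnian}, we have $\kappa(\gamma_I\gamma_J^{-1})=n$ exactly when $I=J$. So the same coefficient equals $\frac{(-1)^n}2\sum_I\ov{\mu}_L(I)^2$. Comparing the two expressions gives the formula.

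By Milnor's classification of almost trivial links \cite{Milnor}, the integers $\ov{\mu}_L(I)$ determine the link-homotopy class of a Brunnian link. The remaining assertions follow. \qed

\subsection{String links}
Theorem \ref{thm:main} also compares the Milnor invariants of two arbitrary string links. Let $\ov{\tau}$ be the string link obtained by reflecting $\tau$ in a horizontal plane and reversing its strings. The following is an analogue, without band sums, of a criterion in \cite[\S6]{MY}.

\begin{corollary}
Two $n$-string links $\sigma$ and $\tau$ have the same Milnor invariants if and only if the closure $L$ of $\sigma\cdot\ov{\tau}$ satisfies $\ord(L^r)\ge2|r|$ for all $r$.
\end{corollary}

\begin{proof}
Knowing all Milnor invariants of a string link is equivalent to knowing its Artin action on all nilpotent quotients of the free group. This action is multiplicative and invariant under concordance, and $\ov{\tau}$ is the concordance inverse of $\tau$ \cite{HL2}. So $\sigma$ and $\tau$ have the same invariants if and only if those of $\sigma\cdot\ov{\tau}$ vanish. By induction on the length, this is equivalent to the vanishing of those of $L$. Now apply Theorem \ref{thm:main}.
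\end{proof}

\section{Examples}\label{sec:ex}

Let $B_3$ be the Borromean rings, and let $B_4$ be the Brunnian chain with four components considered in \cite[\S3.2.1]{BS}. In our variables, the polynomials computed there read
\[
P(B_3)=\delta^2+z^4(1-\delta^2),\qquad
P(B_4)=\delta^3+(2z^6+z^8)(\delta^3-\delta).
\]

For $B_3$ we find $P_2=-(t^{-1}-t)^2$, so $P_2^{(2)}(B_3)=-8$. Theorem \ref{thm:brunnian} gives $\ov{\mu}(123)^2+\ov{\mu}(213)^2=2$, as expected.

For $B_4$ we find $P_3=2(t^{-1}-t)^3$, so $P_3^{(3)}(B_4)=-96$. The six squares in Theorem \ref{thm:brunnian} add up to $4$. In particular, the HOMFLYPT polynomial shows that $B_4$ is not link-homotopically trivial.

Our last example shows that the individual terms of $Q_k$ need not be definite. Any integer combination of trees with a given number of legs occurs as the first non-vanishing Milnor invariant of a link \cite{C2,HM}. So, for any integers $u$ and $v$, there is a $4$-component link $L_{u,v}$ whose Milnor invariants of length at most $3$ vanish, and for which
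\[
H=\tr\big([x_1,x_2][x_1,x_3]\big)+u\tr\big([x_4,x_2][x_4,x_3]\big)+v\tr\big([x_1,x_2][x_3,x_4]\big).
\]
Only the last term has no repeated index. By \cite{Milnor}, the link $L_{u,v}$ is link-homotopically trivial if and only if $v=0$.

We may take $x_2$ and $x_3$ to be traceless. Averaging the first trace over $x_1$ gives $-2\tr(x_2x_3)$, and so does averaging the second over $x_4$. Furthermore $\E\,(\tr x_2x_3)^2=1-N^{-2}$. By the computation in Section \ref{sec:brunnian}, the square of the third trace has expectation $4(1-N^{-2})$. Equation \eqref{eq:quadratic} with $r=(1,1,1,1)$ now gives
\[
\varphi_6(L_{u,v})=(4u+2v^2)(1-N^{-2}).
\]
This is non-zero for the link-homotopically trivial link $L_{1,0}$, and zero for the essential link $L_{-2,2}$. All proper sublinks of both links are link-homotopically trivial.

So $\varphi_6$ detects link-homotopy triviality for Brunnian links with four components, but not for all links whose proper sublinks are link-homotopically trivial. In general, positivity appears only after summing over the cables.

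\begin{thebibliography}{99}

\bibitem{BS} N.~A. Baas and A. Stacey, \emph{Investigations of higher order links}, arXiv:1602.06450.

\bibitem{BN} D. Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology \textbf{34} (1995), 423--472.

\bibitem{BN2} D. Bar-Natan, \emph{Vassiliev homotopy string link invariants}, J. Knot Theory Ramifications \textbf{4} (1995), 13--32.

\bibitem{Cas} A.~J. Casson, \emph{Link cobordism and Milnor's invariant}, Bull. London Math. Soc. \textbf{7} (1975), 39--40.

\bibitem{Cha} J.~C. Cha, \emph{The effect of mutation on link concordance, 3-manifolds, and the Milnor invariants}, J. Knot Theory Ramifications \textbf{15} (2006), 239--257.

\bibitem{C} T.~D. Cochran, \emph{Concordance invariance of coefficients of Conway's link polynomial}, Invent. Math. \textbf{82} (1985), 527--541.

\bibitem{C2} T.~D. Cochran, \emph{Derivatives of links: Milnor's concordance invariants and Massey's products}, Mem. Amer. Math. Soc. \textbf{84} (1990), no.~427.

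\bibitem{HL} N. Habegger and X.-S. Lin, \emph{The classification of links up to link-homotopy}, J. Amer. Math. Soc. \textbf{3} (1990), 389--419.

\bibitem{HL2} N. Habegger and X.-S. Lin, \emph{On link concordance and Milnor's $\ov{\mu}$ invariants}, Bull. London Math. Soc. \textbf{30} (1998), 419--428.

\bibitem{HM} N. Habegger and G. Masbaum, \emph{The Kontsevich integral and Milnor's invariants}, Topology \textbf{39} (2000), 1253--1289.

\bibitem{HO} N. Habegger and K.~E. Orr, \emph{Milnor link invariants and quantum 3-manifold invariants}, Comment. Math. Helv. \textbf{74} (1999), 322--344.

\bibitem{HaM} K. Habiro and J.-B. Meilhan, \emph{Finite type invariants and Milnor invariants for Brunnian links}, Internat. J. Math. \textbf{19} (2008), 747--766.

\bibitem{IIKM} V. Ionin, S.~O. Ivanov, A. Kuzminskiy and R. Mikhailov, \emph{Pronilpotent completions of groups and concordance theory}, arXiv:2612.34007.

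\bibitem{K} Y. Kotorii, \emph{A relation between Milnor's $\mu$-invariants and HOMFLYPT polynomials}, arXiv:1503.08026.

\bibitem{KY} Y. Kotorii and A. Yasuhara, \emph{Milnor invariants of length $2k+2$ for links with vanishing Milnor invariants of length $\le k$}, arXiv:1304.1870.

\bibitem{LM2} T.~T.~Q. Le and J. Murakami, \emph{Kontsevich's integral for the Homfly polynomial and relations between values of multiple zeta functions}, Topology Appl. \textbf{62} (1995), 193--206.

\bibitem{LM1} T.~T.~Q. Le and J. Murakami, \emph{The universal Vassiliev--Kontsevich invariant for framed oriented links}, Compositio Math. \textbf{102} (1996), 41--64.

\bibitem{LM3} T.~T.~Q. Le and J. Murakami, \emph{Parallel version of the universal Vassiliev--Kontsevich invariant}, J. Pure Appl. Algebra \textbf{121} (1997), 271--291.

\bibitem{Le} J. Levine, \emph{A factorization of the Conway polynomial}, Comment. Math. Helv. \textbf{74} (1999), 27--52.

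\bibitem{MV} G. Masbaum and A. Vaintrob, \emph{Milnor numbers, spanning trees, and the Alexander--Conway polynomial}, Adv. Math. \textbf{180} (2003), 765--797.

\bibitem{MY} J.-B. Meilhan and A. Yasuhara, \emph{Milnor invariants and the HOMFLYPT polynomial}, Geom. Topol. \textbf{16} (2012), 889--917.

\bibitem{Milnor} J. Milnor, \emph{Link groups}, Ann. of Math. \textbf{59} (1954), 177--195.

\bibitem{Milnor2} J. Milnor, \emph{Isotopy of links}, in: Algebraic geometry and topology, Princeton Univ. Press, 1957, 280--306.

\bibitem{O1} T. Ohtsuki, \emph{A polynomial invariant of rational homology 3-spheres}, Invent. Math. \textbf{123} (1996), 241--257.

\bibitem{O2} T. Ohtsuki, \emph{Quantum invariants}, Series on Knots and Everything \textbf{29}, World Scientific, 2002.

\bibitem{R1} L. Rozansky, \emph{Reshetikhin's formula for the Jones polynomial of a link: Feynman diagrams and Milnor's linking numbers}, arXiv:hep-th/9403020.

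\bibitem{R2} L. Rozansky, \emph{On finite type invariants of links and rational homology spheres derived from the Jones polynomial and Witten--Reshetikhin--Turaev invariant}, arXiv:q-alg/9511025.

\bibitem{Y} A. Yasuhara, \emph{Self delta-equivalence for links whose Milnor's isotopy invariants vanish}, Trans. Amer. Math. Soc. \textbf{361} (2009), 4721--4749.

\end{thebibliography}
\end{document}
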